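\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,tikz,float}

\title{Two-parameter families of space-filling simplices\\ in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
We construct tilings of Euclidean space resembling the two-layer earth map tilings of the sphere, with infinite prisms over a simplex in place of the timezones. Then we prove that every even dimension $d\ge4$ has a two-parameter family of pairwise non-similar simplices, each tiling $\R^d$ face-to-face. This answers a question of W.~D.~Smith, recorded as open by Kyn\v{c}l and Pat\'akov\'a. We also prove that prisms over a fixed base allow at most two parameters for even $d$ and at most one for odd $d$. In dimensions $4$ and $5$ these bounds hold with the base allowed to vary.
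\end{abstract}

\section{Introduction}

Every triangle tiles the plane, so the triangular monotiles form a two-parameter family up to similarity. In higher dimensions, space-filling simplices are rare. Hill \cite{hill} and Sommerville \cite{som} found the first one-parameter family of tetrahedra, Goldberg \cite{gol} added two more, and Hadwiger \cite{had}, Debrunner \cite{deb} and Smith \cite{smi} obtained one-parameter families in all dimensions. Smith asked whether some dimension $d\ge3$ has a family with two parameters. Kyn\v{c}l and Pat\'akov\'a \cite[Section 1]{kp} list this question as open, and we know of no later answer. This paper gives a positive answer in every even dimension.

Congruence includes reflections. A simplex is \emph{space-filling} if congruent copies of it tile $\R^d$. A tiling is \emph{face-to-face} if any two tiles meet in a common face or not at all, and \emph{isohedral} if its symmetry group is transitive on the tiles. Parameters are always counted up to similarity. We first recall three classes of known examples; the counts of families are quoted from \cite{kp}.

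\subsubsection*{1. Coxeter simplices}

The fundamental simplex of an irreducible affine reflection group is space-filling and has no parameter \cite{cox}. We need the type $\tilde A_{d-1}$. In the hyperplane $z_1+\dots+z_d=0$ of $\R^d$, let $B_d$ be the $(d-1)$-simplex with vertices
\[
x_j=\sqrt d\,\Bigl(e_1+\dots+e_j-\frac jd(e_1+\dots+e_d)\Bigr),\qquad 0\le j<d.
\]
We read the indices modulo $d$. Then
\begin{equation}\label{base}
|x_i-x_{i+n}|^2=n(d-n),\qquad 0\le n\le d.
\end{equation}
Hence all the maps $x_i\mapsto x_{k\pm i}$ are symmetries of $B_d$. The simplex $B_4$ is Sommerville's tetrahedron, with two opposite edges of length $2$ and four edges of length $\sqrt3$.

\subsubsection*{2. Hill simplices and their subdivisions}

A Hill simplex is the convex hull of $0,\ u_1,\ u_1+u_2,\ \dots,\ u_1+\dots+u_d$, where the independent vectors $u_i$ have equal lengths and make equal angles. That angle is the only parameter. Goldberg's other two families are halves of Hill tetrahedra. In dimension $d$, Debrunner constructed $\lfloor d/2\rfloor+2$ one-parameter families.

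\subsubsection*{3. Simplices stacked in a prism}

Hill simplices can be stacked by a screw motion to fill the prism $B_d\times\R$, and the parameter is the pitch of the screw. Generalizing Goldberg's prism construction, Smith obtained $(\lfloor d/2\rfloor+2)\phi(d)/2$ one-parameter families, where $\phi$ is Euler's function. Ho\v{s}ek \cite{hos} iterated the stacking to get meshes with more parameters, but their simplices are in general not congruent.

\medskip

Our construction resembles a spherical one in Chen, Liang and Wang \cite{clw}. They classify the non-side-to-side tilings of the sphere by congruent triangles with an irrational angle. Their only infinite sequence comes from the classical two-layer earth map tilings. The sphere is cut into timezones, and each timezone is halved by an arc through its center. A half-turn exchanges the two halves, so \emph{the arc can be tilted freely}; see the left of Figure \ref{fig}. They restrict all other tilings by a balance lemma and by a linear system, their irrational angle lemma.

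Our prisms are analogous to timezones. If consecutive simplices in a prism are exchanged by turning the prism upside down, then the cuts can again be tilted. The tilt is a second parameter, independent of the pitch. The construction is elementary, and two lemmas in Section 2 show how far it can go.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.8]
\draw (0,0) ellipse (0.8 and 1.9);
\draw[line width=1] (-0.765,-0.55)--(0.765,0.55);
\fill (0,0) circle (0.06);
\fill (0,1.9) circle (0.04);
\fill (0,-1.9) circle (0.04);
\begin{scope}[xshift=4.5cm,yshift=-1.5cm]
\draw (0,-0.4)--(0,3.4) (2,-0.4)--(2,3.4);
\draw[line width=1] (0,0)--(2,1.1)--(0,1.5)--(2,2.6)--(0,3);
\fill (1,0.55) circle (0.06) (1,1.3) circle (0.06) (1,2.05) circle (0.06) (1,2.8) circle (0.06);
\node[left] at (0,0) {\small $P_0$};
\node[right] at (2,1.1) {\small $P_1$};
\node[left] at (0,1.5) {\small $P_2$};
\node[right] at (2,2.6) {\small $P_3$};
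\node[left] at (0,3) {\small $P_4$};
\end{scope}
\end{tikzpicture}
\caption{A tilted cut of a timezone, and the tilted cuts of a prism for $d=2$.}
\label{fig}
\end{figure}

Let $S$ be a $d$-simplex, placed with one edge vertical, and let $B\subset\R^{d-1}$ be its horizontal projection. We say that $S$ has a \emph{prism tiling with base $B$} if $B$ tiles $\R^{d-1}$, and $B\times\R$ is tiled by images of $S$ under isometries of $B\times\R$. Such a simplex is space-filling. A \emph{disphenoid} is a tetrahedron whose opposite edges are equal.

\begin{theorem*}
The following hold.

1. Let $d\ge4$ be even and $a+b>0$. Let $t_0,t_1,t_2,t_3,\dots$ be $0,\ a,\ a+b,\ 2a+b,\dots$, with steps alternately $a$ and $b$. The simplex $S_d(a,b)$ with vertices $P_0,\dots,P_d$ and edge lengths
\[
|P_iP_j|^2=(j-i)(d-j+i)+(t_j-t_i)^2,\qquad i<j,
\]
has a face-to-face isohedral tiling of $\R^d$. For $a>b>\frac d2$, these simplices are pairwise non-similar.

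2. For any $d\ge3$ and any fixed $B$, the simplices having a prism tiling with base $B$ lie in finitely many families. Each family has at most two parameters if $d$ is even, and at most one if $d$ is odd.

3. For $d=4$ and $d=5$, only countably many bases occur up to similarity. So prism tilings give no three-parameter family in $\R^4$ and no two-parameter family in $\R^5$. Over $B_4$ there are exactly two two-parameter families, given in Table \ref{data}.
\end{theorem*}

\begin{table}[H]
\centering
\begin{tabular}{c|c|c}
edges & family I $=S_4(a,b)$ & family II\\
\hline
$P_0P_1,\ P_2P_3$ & $3+a^2$ & $4+a^2$\\
$P_1P_2,\ P_3P_4$ & $3+b^2$ & $3+b^2$\\
$P_0P_2,\ P_1P_3,\ P_2P_4$ & $4+(a+b)^2$ & $3+(a+b)^2$\\
$P_0P_3$ & $3+(2a+b)^2$ & $3+(2a+b)^2$\\
$P_1P_4$ & $3+(a+2b)^2$ & $4+(a+2b)^2$\\
$P_0P_4$ & $4(a+b)^2$ & $4(a+b)^2$\\
\hline
\end{tabular}
\caption{Squared edge lengths of two families of space-filling $4$-simplices, $a+b>0$.}
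\label{data}
\end{table}

The line $a=b$ in $S_d(a,b)$ is the Hill family. Indeed, the vectors $P_j-P_{j-1}$ then have squared length $d-1+a^2$ and pairwise inner products $a^2-1$.

\section{Basic Facts}

\subsection*{Prisms and stacks}

Let $B\subset\R^{d-1}$ be a $(d-1)$-simplex. For a vertex $v$ of $B$, let $\lambda_v$ be the affine function equal to $1$ at $v$ and $0$ at the other vertices. A $d$-simplex over $B$ with a vertical edge of length $h$ has the form
\[
\{(x,t): x\in B,\ f(x)\le t\le f(x)+h\lambda_v(x)\},
\]
with $f$ affine. The graphs of $f$ and $f+h\lambda_v$ are its \emph{lower} and \emph{upper} facets, and we say that it \emph{raises} $v$.

The isometries of $B\times\R$ are the maps $(x,t)\mapsto(\beta x,\varepsilon t+c)$, where $\beta$ is a symmetry of $B$ and $\varepsilon=\pm1$. We call $g=(\beta,\varepsilon)$ the \emph{label} of the isometry, and put $g\cdot f=\varepsilon f\circ\beta^{-1}$.

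A \emph{stack} is a sequence $T_j$, $j\in\Z$, of images of $S$ under such isometries, in which the upper facet of $T_j$ is the lower facet of $T_{j+1}$. If $f_j$ is the lower function of $T_j$ and $T_j$ raises $v_j$, then
\begin{equation}\label{step}
f_{j+1}=f_j+h\lambda_{v_j}.
\end{equation}

\begin{lemma}[Balance Lemma]\label{balance}
The tilings of $B\times\R$ by images of $S$ under its isometries are exactly the stacks. In a stack, every vertex of $B$ is raised by some tile. In particular, if a stack exists, then the symmetry group of $B$ is transitive on the vertices.
\end{lemma}

\begin{proof}
In a tiling, the vertical line over an interior point $x$ of $B$ meets every tile in an interval of length at least $h\min_v\lambda_v(x)>0$. These intervals tile the line, so they are ordered like $\Z$. The midpoints of two of them vary continuously with $x$ and never coincide. Hence the order does not depend on $x$, and the tiles form a stack.

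Now take any stack. Up to an additive constant, each $f_j$ is one of finitely many functions. So the differences $f_j(v)-f_j(w)$ between vertices are bounded. By \eqref{step}, the sum $\sum_vf_j(v)$ grows by $h$ at each step. Therefore $f_j(v)\to\pm\infty$ as $j\to\pm\infty$, for every $v$. This shows that the stack fills the prism, and that every $v$ is raised.

If $S$ raises $v$, then its image with label $(\beta,\varepsilon)$ raises $\beta v$. The last claim follows.
\end{proof}

\subsection*{The linear system of a stack}

Let $V$ be the space of affine functions on $B$ whose values at the vertices sum to zero. Put $\bar\lambda_v=\lambda_v-\frac1d\in V$. After a vertical translation, we have
\[
S=\{(x,t): x\in B,\ |t-m(x)|\le \tfrac h2\lambda_v(x)\},\qquad m\in V .
\]
For each tile of a stack, choose an isometry that produces it from $S$. We may assume $T_0=S$, with the identity label. If two consecutive tiles have labels $g=(\beta,\varepsilon)$ and $g'=(\beta',\varepsilon')$, then their common facet gives
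\begin{equation}\label{system}
g'\cdot m-g\cdot m=\tfrac h2\bigl(\bar\lambda_{\beta v}+\bar\lambda_{\beta'v}\bigr).
\end{equation}
We regard these equations, for all consecutive pairs in the stack, as a homogeneous linear system in $(m,h)\in V\times\R$. Let $L$ be its solution space. The next lemma, like the irrational angle lemma of \cite{clw}, concerns a linear system.

\begin{lemma}[Tilt Lemma]\label{tilt}
We have $\dim L\le2$. If $\dim L=2$, then $d$ is even, and there is $\omega\in V$ with values $\pm1$ at the vertices, such that $g\cdot\omega=\omega$ for every label $g$ in the stack.
\end{lemma}

\begin{proof}
Let $(\omega,0)\in L$. By \eqref{system}, the function $g\cdot\omega$ is the same for consecutive labels. Since $T_0$ has the identity label, we get $g\cdot\omega=\omega$ for all labels. Evaluating at $\beta v$ gives $\omega(\beta v)=\varepsilon\,\omega(v)$.

By Lemma \ref{balance}, every vertex is $\beta v$ for some label. So $\omega$ is determined by $\omega(v)$, and the solutions with $h=0$ form a space of dimension at most $1$. Hence $\dim L\le 2$. If $\dim L=2$, then there is such an $\omega\ne0$, and we scale it to have values $\pm1$. These $d$ values sum to zero, so $d$ is even.
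\end{proof}

\subsection*{Vertex-transitive bases}

We need two standard identities. Let an $n$-simplex have facet volumes $A_i$, dihedral angles $\theta_{ij}$, and volumes $R_{ij}$ of the corresponding $(n-2)$-faces. Then
\begin{equation}\label{facet}
A_i=\sum_{j\ne i}A_j\cos\theta_{ij},\qquad
R_{ij}=\frac{n-1}{n}\cdot\frac{A_iA_j\sin\theta_{ij}}{\text{volume}} .
\end{equation}
The dihedral angles determine the simplex up to similarity. We also use the following theorem.

\begin{lemma}[Ref. \cite{deb80,lm}]\label{dehn}
If an $n$-simplex tiles $\R^n$, $n\ge3$, then $\sum_{i<j}R_{ij}\otimes\theta_{ij}=0$ in $\R\otimes_\Q(\R/\pi\Q)$.
\end{lemma}

\begin{lemma}\label{countable}
For $n=3,4$, there are only countably many similarity classes of space-filling $n$-simplices whose symmetry group is transitive on the vertices. For $n=3$ they are disphenoids.
\end{lemma}

\begin{proof}
All facets have the same volume. A transitive group on four vertices contains the three double transpositions or a $4$-cycle. In both cases opposite edges are equal. So for $n=3$ there are $k=3$ dihedral angles $\alpha_i$, each occurring twice. A transitive group on five vertices contains a $5$-cycle. So for $n=4$ there are $k=2$ dihedral angles $\alpha_i$, each occurring five times. By \eqref{facet} and Lemma \ref{dehn},
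\[
\sum_{i=1}^k\cos\alpha_i=\kappa,\qquad \sum_{i=1}^k\sin\alpha_i\otimes\alpha_i=0,
\]
where $\kappa=1$ for $n=3$ and $\kappa=\frac12$ for $n=4$. Let $r$ be the dimension of the $\Q$-span of the $\alpha_i$ in $\R/\pi\Q$, and let $s\ge1$ be the dimension of the $\Q$-span of the $\sin\alpha_i$. The second equation gives $r+s\le k$.

If $r=0$, then all angles are rational multiples of $\pi$, which leaves countably many choices.

If $r=1$, then $\alpha_i=p_i\theta+\rho_i$, with $\rho_i\in\pi\Q$ and integers $p_i$ not all zero. There are countably many choices of the $p_i,\rho_i$. For each choice, $\sum\cos(p_i\theta+\rho_i)=\kappa$ has countably many solutions $\theta$, unless it holds identically. In an identity the non-constant terms cancel, so at least two $p_i$ are nonzero. The constant term is then $0$ for $k=2$, and has absolute value less than $1$ for $k=3$. This is not $\kappa$, a contradiction.

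If $r=2$, then $k=3$ and $s=1$. By \eqref{facet}, the edge lengths have rational ratios, which again leaves countably many choices.
\end{proof}

\section{Proof of the Main Theorem}

We first construct the families, and then use the Tilt Lemma to bound all prism tilings.

\subsection{Stacks with alternating steps}

Let $d$ be even, and number the vertices of $B$ as $y_j$, with $j$ read modulo $d$. We call the numbering \emph{alternating} if, for every odd $r$, the permutation $y_j\mapsto y_{r-j}$ comes from a symmetry $\beta_r$ of $B$. We have two sources of such numberings.

\begin{itemize}
\item For $B=B_d$, take $y_j=x_j$. More generally, take $y_{2k}=x_{2kq}$ and $y_{2k+1}=x_{2kq+p}$, with $p$ odd and $q$ coprime to $\frac d2$. Then $\beta_{2s+1}$ is the symmetry $x_i\mapsto x_{2sq+p-i}$.
\item For $d=4$, take any numbering of any disphenoid. The maps $j\mapsto 1-j$ and $j\mapsto3-j$ are double transpositions, and so they preserve the edge lengths.
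\end{itemize}

For $a+b>0$ and all $k,j\in\Z$, put
\[
t_{2k}=k(a+b),\qquad t_{2k+1}=k(a+b)+a,\qquad P_j=(y_j,t_j).
\]
Let $T_j$ be the convex hull of $P_j,\dots,P_{j+d}$, and write $S(y;a,b)=T_0$. By \eqref{base}, the numbering $y_j=x_j$ of $B_d$ gives $S_d(a,b)$.

\begin{lemma}\label{stack}
For an alternating numbering, the $T_j$ form a stack of copies of $S(y;a,b)$. Any two of them meet in a common face or not at all.
\end{lemma}

\begin{proof}
Since $d$ is even, $P_{j+d}$ lies above $P_j$ at the distance $h=\frac d2(a+b)>0$. Let $f_j$ be the affine function whose graph passes through $P_j,\dots,P_{j+d-1}$. Then $f_{j+1}=f_j+h\lambda_{y_j}$, and $T_j$ is the simplex between the graphs of $f_j$ and $f_{j+1}$.

For odd $r$, one of $i$ and $r-i$ is even and the other is odd. Hence $t_i+t_{r-i}=t_r$ for all $i$. So the isometry
\[
\Phi_r(x,t)=(\beta_rx,\ t_r-t)
\]
of the prism maps $P_i$ to $P_{r-i}$ for all $i$. The number $r=2j+d+1$ is odd, and $\Phi_r$ maps $P_j,\dots,P_{j+d}$ to $P_{j+d+1},\dots,P_{j+1}$. Therefore $\Phi_r(T_j)=T_{j+1}$, and the $T_j$ form a stack.

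For $i<j$, the set $T_i\cap T_j$ is the graph of $f_j$ over the set where $f_{i+1}=f_j$. This is the convex hull of $P_j,\dots,P_{i+d}$, which is empty if $j>i+d$.
\end{proof}

\begin{lemma}\label{similar}
Suppose $a,b,a',b'$ exceed the diameter $D$ of $B$, and $y,y'$ are numberings of $B$. A similarity from $S(y;a,b)$ to $S(y';a',b')$ is a congruence, and one of the following holds.
\begin{itemize}
\item $(a',b')=(a,b)$, and $y_j\mapsto y'_j$ is a symmetry of $B$.
\item $(a',b')=(b,a)$, and $y_j\mapsto y'_{-j}$ is a symmetry of $B$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $|P_iP_j|^2=|y_i-y_j|^2+(t_j-t_i)^2$. Enlarge the interval $[i,j]\subset[0,d]$ by one step. The first term drops by at most $D^2$, and the second grows by at least $\min(a,b)^2>D^2$. So $|P_iP_j|$ increases strictly with the interval.

Hence the vertical edge $P_0P_d$ is the unique longest edge, and the distances from either of its ends put the other vertices in order. The similarity therefore maps $P_j$ to $P'_j$ for all $j$, or to $P'_{d-j}$ for all $j$. It preserves the vertical direction, so it induces a similarity of $B$ onto itself. Its ratio is thus $1$, and it preserves the absolute height differences. The first and last steps of $S(y;a,b)$ are $a$ and $b$, and the claim follows.
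\end{proof}

We now prove part 1. Let $W$ be the group generated by the reflections in the facets of $B_d$. The simplices $wB_d$, $w\in W$, tile $\R^{d-1}$, one tile for each $w$. Moreover, $B_d\cap wB_d$ is empty or a common face, which $w$ fixes pointwise \cite{cox}.

Let $W$ act on $\R^{d-1}\times\R$ through the first factor. By Lemmas \ref{balance} and \ref{stack}, the simplices $wT_j$ tile $\R^d$. With $F=B_d\cap wB_d$, we have
\[
T_i\cap wT_j=T_i\cap T_j\cap(F\times\R),
\]
which is empty or a face of both tiles. So the tiling is face-to-face. Each $\beta_r$ permutes the facets of $B_d$, so $\Phi_r$ normalizes $W$ and is a symmetry of the tiling. Together with $W$, these maps act transitively on the tiles.

The diameter of $B_d$ is $\frac d2$. By Lemma \ref{similar}, the simplices $S_d(a,b)$ with $a>b>\frac d2$ are pairwise non-similar. This proves part 1. The same proof applies to every alternating numbering of $B_d$.

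\subsection{Prism tilings over a fixed base}

Fix $B$, including its size. There are finitely many choices of the vertex $v$, and finitely many labels. So only finitely many systems \eqref{system} arise from stacks. If $S$ has a prism tiling with base $B$, then its data $(m,h)$ lie in one of the corresponding spaces $L$. By Lemma \ref{tilt}, we have $\dim L\le2$ for even $d$, and $\dim L\le1$ for odd $d$. This proves part 2.

\subsection{Prism tilings in dimensions 4 and 5}

By Lemma \ref{balance}, the base of a prism tiling is a vertex-transitive space-filling simplex. For $d=4,5$, Lemma \ref{countable} leaves countably many bases up to similarity.

\subsubsection*{Case $d=5$}

By part 2, every simplex with a prism tiling lies in one of countably many families with at most one parameter.

\subsubsection*{Case $d=4$}

By part 2, every simplex with a prism tiling lies in one of countably many families with at most two parameters. The base $B$ is a disphenoid. Consider a stack with $\dim L=2$, and take $\omega$ from Lemma \ref{tilt}. We show that $S=S(y;a,b)$ for some numbering $y$ of $B$.

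Suppose two consecutive tiles $T_j,T_{j+1}$ have labels with the same sign $\varepsilon$. Then an isometry $\gamma$ with a label $(\beta,+1)$ maps $T_j$ to $T_{j+1}$, and $\omega\circ\beta=\omega$. It maps the lower facet of $T_j$ to the upper facet of $T_j$. So the simplices $\gamma^k(T_j)$, $k\in\Z$, form a stack. This stack raises only vertices with one value of $\omega$, contradicting Lemma \ref{balance}.

Therefore $T_1$ and $T_{-1}$ have labels $(\beta_+,-1)$ and $(\beta_-,-1)$. The isometry producing $T_1$ maps the upper facet of $S$ to the lower facet of $T_1$, that is, to itself. Similarly, the isometry producing $T_{-1}$ preserves the lower facet of $S$. With $f_\pm=m\pm\frac h2\bar\lambda_v$, we get
\[
f_\pm\circ\beta_\pm=-f_\pm,\qquad \omega\circ\beta_\pm=-\omega .
\]

Each $\beta_\pm$ exchanges the two pairs of vertices on which $\omega$ is constant. So it is a double transposition or a $4$-cycle. If $\beta_+$ is a $4$-cycle, then $f_+$ alternates in sign along it, and is a multiple of $\omega$. We may then replace $\beta_+$ by a double transposition exchanging the two pairs, which is also a symmetry of $B$. The same holds for $\beta_-$.

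So we may assume that both are double transpositions. They are different, since $f_+-f_-=h\bar\lambda_v$ has the values $\frac{3h}4,-\frac h4,-\frac h4,-\frac h4$, and no permutation changes its sign.

Number the vertices by $y_0=v$, $y_1=\beta_+v$, $y_3=\beta_-v$, and let $y_2$ be the remaining one. Let $t_0<t_4$ be the heights of the two vertices of $S$ over $y_0$, and let $t_1,t_2,t_3$ be the heights over $y_1,y_2,y_3$. The equations for $f_+$ and $f_-$ say
\[
t_1+t_4=t_2+t_3,\qquad t_0+t_3=t_1+t_2 .
\]
Hence $t_1-t_0=t_3-t_2=a$ and $t_2-t_1=t_4-t_3=b$ for some $a,b$, with $2(a+b)=h>0$. This is $S(y;a,b)$ up to a vertical translation.

Finally let $B=B_4$. Up to symmetry, a numbering is determined by which of $y_0y_1$, $y_0y_2$, $y_0y_3$ has length $2$. Turning the simplex upside down exchanges $a$ with $b$, and $y_1$ with $y_3$. So two numberings remain:
\[
(y_0,y_1,y_2,y_3)=(x_0,x_1,x_2,x_3)\quad\text{and}\quad(x_0,x_2,x_3,x_1).
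\]
They give families I and II in Table \ref{data}. The edge $y_0y_2$ has length $2$ in the first and $\sqrt3$ in the second. By Lemma \ref{similar}, for $a,b>2$ no simplex of one family is similar to a simplex of the other. This proves part 3.

\section{Conclusion}

Smith's question has a positive answer in every even dimension $d\ge4$. Our upper bounds concern only prism tilings. We have not decided whether other tilings give two parameters in an odd dimension, or three parameters in some dimension. Smith also asked for a space-filling simplex with all dihedral angles acute. Our examples do not answer this, because they inherit a right dihedral angle from $B_d$.

By Lemma \ref{balance} and part 2, prisms can give more parameters only if there are uncountably many non-similar vertex-transitive space-filling simplices in some dimension. Lemma \ref{countable} excludes such bases in dimensions $3$ and $4$. Its proof does not extend to all dimensions, as the following example shows.

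Number the facets of a $6$-simplex modulo $7$, and prescribe
\[
\theta_{i,i+1}=\frac\pi3,\qquad \theta_{i,i+2}=\theta,\qquad \theta_{i,i+3}=\pi-\theta .
\]
For $\theta=\frac\pi2$ this is $B_7$. The Gram matrix of the facet normals has $(1,\dots,1)$ in its kernel for every $\theta$. So for $\theta$ near $\frac\pi2$ it is positive semidefinite of rank $6$, and defines a vertex-transitive simplex. By \eqref{facet}, the faces with angles $\theta$ and $\pi-\theta$ have equal volumes, and the condition of Lemma \ref{dehn} holds. Deciding whether such simplices can tile therefore needs a further invariant.

\begin{thebibliography}{99}

\bibitem{clw} W. Chen, J. Liang, E. Wang. Non-side-to-side tilings of the sphere by congruent triangles with any irrational angle. arXiv:2505.16629, 2025.

\bibitem{cox} H. S. M. Coxeter. Discrete groups generated by reflections. \emph{Ann. of Math.} 35 (1934), 588--621.

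\bibitem{deb80} H. E. Debrunner. \"Uber Zerlegungsgleichheit von Pflasterpolyedern mit W\"urfeln. \emph{Arch. Math.} 35 (1980), 583--587.

\bibitem{deb} H. E. Debrunner. Tiling Euclidean $d$-space with congruent simplexes. \emph{Ann. New York Acad. Sci.} 440 (1985), 230--261.

\bibitem{gol} M. Goldberg. Three infinite families of tetrahedral space-fillers. \emph{J. Combin. Theory Ser. A} 16 (1974), 348--354.

\bibitem{had} H. Hadwiger. Hillsche Hypertetraeder. \emph{Gaz. Mat. (Lisboa)} 12 (1951), 47--48.

\bibitem{hill} M. J. M. Hill. Determination of the volumes of certain species of tetrahedra without employment of the method of limits. \emph{Proc. London Math. Soc.} 27 (1895), 39--53.

\bibitem{hos} R. Ho\v{s}ek. Construction and shape optimization of simplicial meshes in $d$-dimensional space. \emph{Discrete Comput. Geom.} 60 (2018).

\bibitem{kp} J. Kyn\v{c}l, Z. Pat\'akov\'a. On the nonexistence of $k$-reptile simplices in $\R^3$ and $\R^4$. \emph{Electron. J. Combin.} 24(3) (2017), P3.1.

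\bibitem{lm} J. C. Lagarias, D. Moews. Polytopes that fill $\R^n$ and scissors congruence. \emph{Discrete Comput. Geom.} 13 (1995), 573--583.

\bibitem{smi} W. D. Smith. Pythagorean triples, rational angles, and space-filling simplices. Manuscript, 2003.

\bibitem{som} D. M. Y. Sommerville. Space-filling tetrahedra in Euclidean space. \emph{Proc. Edinburgh Math. Soc.} 41 (1923), 49--57.

\end{thebibliography}

\end{document}
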